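# Sharp phase transition at c = e for branch-and-cut approaches to the vertex-cover problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Dewenter and Hartmann indicate that linear programming with odd-cycle cuts stops solving the vertex-cover problem on Erdős–Rényi graphs near connectivity $c=e$. Later simulations with Gomory cuts placed the transition near $c=2.9$. We prove that it lies exactly at $e$ for a large class of algorithms. For $c<e$, odd-cycle cuts certify the optimum without branching. For every $c>e$, branch-and-cut on $N$ vertices needs $2^{\Omega(N)}$ leaves, even with all valid inequalities on up to $\delta N$ variables and $\delta N$ rounds of all Gomory and split cuts, where $\delta=\delta(c)>0$. Changing the representation does not move the threshold. Above $e$, branching over any graph-independent linear program with $\exp(N^\delta)$ inequalities needs $\exp(N^\delta)$ leaves.

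---

Random ensembles of NP-hard problems often pass from an "easy" to a "hard" phase as a parameter is varied. For vertex cover (VC) on Erdős–Rényi graphs, the replica-symmetric solution becomes unstable at $c=e$ [1], and leaf removal leaves an extensive core beyond this point [2–4]. Dewenter and Hartmann [5] found numerically that linear programming (LP) with odd-cycle cuts fails at about the same place. They asked for an analytical explanation, and raised the questions of Gomory cuts, subgraph cuts and branching. Takabe and Hukushima [6] treated the plain LP with statistical-mechanics methods. Claussen and Hartmann [7] reported that Gomory cuts shift the transition to $c=2.90(2)$.

Rigorous lower bounds are known for related systems. They cover recursive and resolution proofs on random graphs of large connectivity [8], the depth of Gomory–Chvátal derivations [9], and lift-and-project hierarchies on locally sparse graphs [10,11]. Bounds for arbitrary LP formulations concern worst-case instances [12,13], or random constraints on at least three variables [14]. These works do not locate the transition for VC.

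Here we locate it and prove exponential hardness throughout the phase $c>e$, with cuts and branching allowed together. We then extend the threshold to arbitrary linear representations of the problem.

**Model.** Let $G=(V,E)$ have $N$ vertices, with each edge present independently with probability $c/N$ for fixed $c$. "Whp" means with probability tending to one as $N\to\infty$. We write $x_v=1$ if $v$ is covered, and $\tau$ for the minimum size of a cover. Equivalently, $\tau$ is the minimum over $\{0,1\}^N$ of the energy
$$E_G(x)=\sum_v x_v+\sum_{\{v,w\}\in E}(1-x_v)(1-x_w).$$

**Linear-Programming Approach.** The basic LP minimizes $\sum_v x_v$ subject to $0\le x_v\le1$ and $x_v+x_w\ge1$ on edges. Its value is denoted by $L$, and $L\le N/2$.

More generally, a *formulation* [12] consists of a polyhedron $Q$ of any dimension and points $\xi(x)\in Q$ for $x\in\{0,1\}^N$, all independent of $G$. Each graph has an affine objective $w_G$ with $w_G(\xi(x))=E_G(x)$. The *size* of the formulation is the number of inequalities defining $Q$.

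**Cutting-Plane Approach.** Starting from the basic LP, we allow two ways of tightening the current polytope $P$.

* A *sparse cut* is any inequality with at most $\delta N$ nonzero coefficients that holds for all covers consistent with the branching decisions made so far. This includes the subgraph cuts proposed in [5].
* A *round of order $t$* adds any number of inequalities. Each must be valid for $\{x\in P:\Pi x\in\mathbb Z^t\}$ for some integer matrix $\Pi$ with $t$ rows, which may differ from cut to cut.

A single round of order one can add all odd-cycle, zero-half, Gomory and split cuts of $P$. Higher orders give multi-row cuts. The coefficients are unrestricted.

**Branching.** A node may branch into $x_v=0$ and $x_v=1$, and both children inherit its inequalities. The choices of variables and cuts may depend on $G$ in any way. A *$\delta$-tree* is such a tree with any number of sparse cuts, in which the orders of the rounds along each root-to-leaf path satisfy $\sum t^3\le\delta N$.

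In a *tree over a formulation*, each leaf is a subcube $C$ obtained by branching on variables. Its LP minimizes $w_G$ over the intersection of $Q$ with the affine hull of $\xi(C)$.

Either kind of tree *proves the bound $B$* if every leaf LP is infeasible or has value at least $B$. An exact solver must prove at least the bound $\tau-1$.

**Results.** Let $W$ solve $We^W=c$, and let $\gamma$ be the smallest solution of $\gamma=c\exp(-ce^{-\gamma})$. Put
$$\Psi(s)=\exp(-ce^{-s})+(1+s)e^{-s},\qquad \Delta=\tfrac12\big[\Psi(\gamma)-\Psi(W)\big].$$

**Theorem 1.** *Let $c<e$. Whp the basic LP, with one cut for each odd cycle of the leaf-removal core, has value $\tau$. There is also a formulation of size $O(N^4)$ that whp has value $\tau$ without branching.*

**Theorem 2.** *Let $c>e$. Then $\Delta>0$, and whp $\tau\ge L+(\Delta-o(1))N$. For every $\varepsilon>0$ there is $\delta>0$ such that whp every $\delta$-tree proving the bound $L+\varepsilon N$ has at least $2^{\delta N}$ leaves.*

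**Theorem 3.** *Let $c>e$ and $\varepsilon>0$. There is $\delta>0$ such that, for any formulation of size at most $\exp(N^\delta)$, whp every tree over it proving the bound $L+\varepsilon N$ has more than $\exp(N^\delta)$ leaves.*

Theorem 1 follows quickly from the known structure of the core. The new results are the lower bounds in Theorems 2 and 3. With $\varepsilon=\Delta/2$ they apply to exact solution. The exponent in Theorem 2 has the optimal order, since $2^N$ leaves always suffice.

Theorem 2 has two consequences for the simulations. First, all odd-cycle cuts together raise the LP value by only $o(N)$. The success probability of the cutting-plane algorithm of [5] therefore tends to zero for every $c>e$, and the value $0.52>1/2$ extrapolated there for $c=4$ cannot be the limit. Second, the shift to $c\approx2.9$ in [7] cannot persist as $N\to\infty$ for any implementation using $o(N)$ rounds of Gomory or zero-half cuts.

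**The easy phase.** Leaf removal deletes a vertex of degree one together with its neighbor, which lowers $\tau$ by one. For $c<e$, the non-isolated vertices that remain at the end form vertex-disjoint cycles whp ([3]; see also [15], Lemma 4.4). Thus $\tau$ is the number of removed leaf edges plus $\lceil\ell/2\rceil$ for each remaining cycle of length $\ell$.

These edges and cycles are vertex-disjoint. Add the edge constraints of the leaf edges and of a perfect matching in each even cycle, together with the cuts $\sum_{v\in C}x_v\ge(\ell+1)/2$ of the odd cycles. This gives $\sum_v x_v\ge\tau$.

For the formulation, let $\xi(x)$ list the indicators of all assignments to four variables, and let $Q$ be the nonnegative orthant. It suffices to write $E_G-\tau$ as a sum of nonnegative functions of at most four variables. Each matching edge contributes $x_v+x_w+(1-x_v)(1-x_w)-1=x_vx_w$. For an odd cycle $1,\dots,\ell$, let $[i,j]$ be the indicator of $x_i=x_j$. Twice the energy of the cycle, minus $\ell+1$, equals
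$$\sum_{j=1,3,\dots,\ell-2}\big([j,j+1]+[j+1,j+2]+[1,j+2]-[1,j]\big).$$
Every summand is nonnegative, as are all unused terms of $E_G$. This proves Theorem 1. ∎

**The gap above $e$.** From now on $c>e$. Put $g=\lfloor \ln N/(4\ln 2c)\rfloor$. The expected number of vertices on cycles of length at most $2g$ is $O(\sqrt N)$. Hence whp every family of disjoint cycles has $o(N)$ members.

We use two standard facts [16]. The basic LP has an optimum with values in $\{0,\frac12,1\}$. Its dual has an optimum supported on disjoint edges of weight $1$ and odd cycles of weight $\frac12$.

**Lemma 1.** *We have $\Delta>0$, and whp $\tau\ge L+(\Delta-o(1))N$.*

*Proof.* By the dual description, $L$ exceeds the matching number by $o(N)$. The Karp–Sipser theorem [2,3] states that the matching number divided by $N$ converges in probability to $1-(\gamma+\gamma'+\gamma\gamma')/(2c)$, where $\gamma'=ce^{-\gamma}$. This limit equals $1-\Psi(\gamma)/2$.

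For $\tau$ we derive the replica-symmetric bound by the interpolation method [17]. At time $t\in[0,1]$, give each pair a Poisson number of edges with mean $tc/N$, and each vertex a Poisson number of marks with mean $(1-t)W$. Let $\alpha_t$ be the maximum size of an independent set of unmarked vertices. Let $Z$ count the vertices that lie in all such maximum sets.

A new mark lowers $\alpha_t$ by one exactly when it hits one of these $Z$ vertices. A new edge does so exactly when it joins two of them. Therefore
$$\frac{d}{dt}\mathbb E\alpha_t=\mathbb E\Big[WZ-\frac{cZ(Z-1)}{2N}\Big]\le\frac{NW^2}{2c}+\frac c2 .$$
Since $\mathbb E\alpha_0=NW/c$, we get $\mathbb E\alpha_1\le N\Psi(W)/2+c/2$. The graph at time one can be coupled to be a subgraph of $G$. Azuma's inequality for vertex exposure then gives $\tau/N\ge1-\Psi(W)/2-o(1)$ whp.

Finally, for $s>0$ the derivative $\Psi'(s)=e^{-s}(c\exp(-ce^{-s})-s)$ has the sign of $\psi(s)=\ln c-ce^{-s}-\ln s$. Since $\psi'(s)=(cse^{-s}-1)/s$ has at most two zeros, $\psi$ has at most three. We have $\psi(0^+)=\infty$, $\psi(\infty)=-\infty$, $\psi(W)=0$ and $\psi'(W)=(W^2-1)/W>0$. So there is exactly one zero on each side of $W$, and $\psi<0$ on $(\gamma,W)$. Hence $\Delta>0$. ∎

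It suffices to prove Theorems 2 and 3 for the bound $B=L+3\varepsilon N$, with $\varepsilon<\min(\Delta/4,1/6)$.

**Lemma 2.** *There is a constant $D\ge2$, and for each $\eta>0$ a constant $\delta_0>0$, such that whp $V$ has a partition $V_0\cup V_1\cup K$ with the following properties.*

1. *All neighbors of $V_0$ lie in $V_1$.*
2. *$H=G[K]$ has a perfect matching with $m\ge\Delta N/2$ edges, and $|V_1|+m\le L+\varepsilon N$.*
3. *$H$ has maximum degree at most $D$ and girth greater than $2g$.*
4. *Any $j\le\delta_0N$ vertices span at most $(1+\eta)j$ edges.*

*Proof.* Start with the sets on which a half-integral optimum equals $0$, $1$ and $\frac12$. By complementary slackness, the last set is partitioned into edges and odd cycles of the dual optimum. Move one vertex of each odd cycle to $V_1$ and match the rest. Then move to $V_1$ every matched pair containing a vertex of degree above $D$ or a vertex on a cycle of length at most $2g$.

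Each move raises $|V_1|+|K|/2$ by at most one, and for large $D$ there are whp at most $\varepsilon N$ moves. Since $V_1\cup K$ is a cover, Lemma 1 gives $m\ge\Delta N/2$. For small $\delta_0$, property 4 fails with probability at most
$$\sum_{1\le j\le\delta_0N}(eN/j)^j\,(ecj/2N)^{(1+\eta)j}=o(1).\qquad∎$$

Below we use only these two lemmas and invariance under relabeling. They also hold for the ensemble with exactly $\lfloor cN/2\rfloor$ edges used in [5,7]. Indeed, that graph can be coupled so that whp it differs from $G$ in $o(N)$ edges and lies inside a random graph of connectivity $2c$.

**Lower bound for branch-and-cut.** We construct fractional points that survive the cuts. A vector $y\in[0,1]^K$ stands for the point with $x=0$ on $V_0$, $x=1$ on $V_1$ and $x=1-y$ on $K$. Independent sets of $H$ then correspond to covers of $G$. Damped alternating profiles like those below were used for lift-and-project bounds in [10]. The arc argument comes from circular coloring [18].

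Choose $\lambda\in[\frac34,1)$ and then an integer $r\ge1$ such that, with $p=\lambda/(1+\lambda)$ and $\beta=\lambda^r$,
$$\beta\le(1-\lambda)/8,\qquad \tfrac12-p+(r+1)\beta\le\varepsilon. \tag{1}$$
Put $\ell=\lceil(1-\lambda)^{-2}\rceil$ and apply Lemma 2 with $\eta=1/(4r+4\ell)$.

**Lemma 3.** *Let $X\subseteq K$ with $|X|\le\delta_0N$. If $u\in[0,1]^X$ satisfies $u_v+u_w\le1-1/\ell$ on all edges of $H[X]$, then $u$ is the mean of a random independent set of $H[X]$.*

*Proof.* Every nonempty subgraph $F$ of $H[X]$ has a vertex of degree at most one, or a path of $\ell$ edges whose inner vertices have degree two in $F$. Suppose not. By the girth bound, no component of $F$ is a cycle. Suppressing the vertices of degree two gives a multigraph with $n'$ vertices and $e'\ge3n'/2$ edges, each replacing at most $\ell$ edges. Then
$$|E(F)|-|V(F)|=e'-n'\ge |E(F)|/(3\ell)>\eta|V(F)|,$$
contrary to Lemma 2.

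We now assign half-open arcs $[a_v,a_v+u_v)$ of the circle $\mathbb R/\mathbb Z$ to the vertices, so that neighbors get disjoint arcs. For an edge, this requires $a_w-a_v\in[u_v,1-u_w]$ modulo one, an interval of length at least $1/\ell$. Delete a vertex or the interior of a path as above, and assign the other arcs by induction. A deleted vertex can clearly be restored. So can a path, because its $\ell$ intervals add up to the whole circle.

The arcs containing a uniformly random point of the circle give the required independent set. ∎

Call $U\subseteq K$ *closed* if, from each vertex of $H$, at most one path of length at most $r$ leads to $U$ and meets $U$ only at its end. We build closed sets from $\emptyset$ by two moves. A *request* adds any one vertex. A *repair* adds two distinct paths that witness a failure of closedness.

A repair adds at most $2r$ vertices, and it adds more edges than vertices. After $q$ requests and $q'$ repairs, property 4 gives $q'-q\le\eta(q+2rq')$. Hence $q'\le5q/2$ and $|U|\le6rq$. By induction on the moves, property 4 is applicable as long as $6rq+2r\le\delta_0N$, which our choice of $\delta$ will ensure.

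The *level* of a closed set is the least number of requests needed to build it. For any $T\subseteq K$, a closed set $U$ extends to a closed set $U'\supseteq U\cup T$ whose level is larger by at most $|T|$.

A *state* $(U,z)$ is a closed set $U$ with the indicator $z\in\{0,1\}^U$ of an independent set. Let $d_v$ be the distance in $H$ from $v$ to $U$. If $d_v\le r$, let $\hat v$ be the unique nearest vertex of $U$. Define
$$u_v=\begin{cases}p+(z_{\hat v}-p)(-\lambda)^{d_v},&d_v\le r,\\ p,&d_v>r,\end{cases}$$
$$y_v(U,z)=\max\{0,\;u_v-\beta\min(d_v,r+1)\}.$$
Both vectors equal $z$ on $U$. The coordinates of $y(U,z)$ take values in a finite set depending only on $\lambda$ and $r$. Fix an integer $b$ such that $1/b$ is at most $\beta$ and at most each positive value in this set.

**Lemma 4.** *Let $(U,z)$ be a state, and let $U'\supseteq U$ be closed with $|U'|\le\delta_0N$. There is a random state $(U',z')$ extending $(U,z)$ with $\mathbb Ez'=u$ on $U'$ and $\mathbb E\,y(U',z')\ge y(U,z)$ coordinatewise.*

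*Proof.* If $w$ is one step farther from $U$ than its neighbor $v$, and $d_w\le r$, then $u_w=\lambda(1-u_v)$. Hence $0\le u\le\lambda$ outside $U$, and $u$ vanishes on the neighbors of vertices with $z=1$.

Consider an edge $\{v,w\}$ outside $U$ with $d_v\le d_w$. If $d_v<r$, closedness forces $d_w=d_v+1$, so
$$1-u_v-u_w=(1-\lambda)(1-u_v)\ge(1-\lambda)^2.$$
Otherwise the left side is at least $1-2p-2\beta\ge(1-\lambda)/4\ge(1-\lambda)^2$. Lemma 3, applied to $U'\setminus U$, therefore supplies $z'$. This proves the claims on $U'$.

Let $v\notin U'$ have distance $j$ from $U'$. If $j>r$, its coordinate is unchanged. Otherwise let $w$ be its nearest vertex in $U'$. The profile $u'$ of the new state satisfies
$$\mathbb Eu'_v=p+(u_w-p)(-\lambda)^j.$$

If $d_v\le r$, the shortest path from $v$ to $U$ first meets $U'$ at $w$, because $U'$ is closed. Then $\mathbb Eu'_v=u_v$, and the subtracted multiple of $\beta$ does not grow.

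If $d_v>r$, then $|\mathbb Eu'_v-u_v|\le\lambda^{d_w+j}\le\beta$, while the subtracted term falls by at least $\beta$.

In both cases, convexity of the positive part completes the proof. ∎

Fix a *base state* $(U_0,z_0)$. A *corner of level $h$* is a vector $y(U,z)$ with any set of coordinates outside $U_0$ replaced by zero, where $(U,z)$ extends the base and $U$ has level at most $h$. Let $Y_h$ be the convex hull of these corners. For a corner $y$, put $F(y)=\{v\notin U:y_v>0\}$. All its other coordinates are integers. Corners of level $h$ have two properties.

* **(R)** For any $T\subseteq K$, the corner $y$ is the mean of random corners $y'$ of level $h+|T|$ whose closed set contains $T$, and with $F(y')\subseteq F(y)\setminus T$.
* **(S)** If $T\subseteq F(y)$, and $w$ is supported on $T$ with $\|w\|_\infty\le1/b$, then $y+w\in Y_{h+|T|}$.

For (R), apply Lemma 4 with $U'\supseteq U\cup T$. Then set each coordinate outside $U_0$ to zero independently, with the probability that makes its mean equal to $y_v$. Take this probability to be one if $y_v=0$. The same argument gives (S), because $0\le y_v+w_v\le y_v+\beta\le u_v$ on $T$.

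The next lemma handles cuts of arbitrary support. Its cost does not depend on $N$ or on the coefficients.

**Lemma 5.** *For every integer matrix $\Pi$ with $t$ rows,*
$$Y_h\subseteq\operatorname{conv}\{y\in Y_{h+bt^3}:\Pi y\in\mathbb Z^t\}.$$

*Proof.* Let $y$ be a corner of level $h$, and let $\rho\le t$ be the rank of the columns of $\Pi$ indexed by $F(y)$. We show by induction on $\rho$ that level $h+\rho bt^2$ suffices. If $\rho=0$, then $\Pi y$ is already integral.

Otherwise choose disjoint bases $J_1,J_2,\dots\subseteq F(y)$ of this column space, each of maximum $\rho$-dimensional volume among the columns not yet used. Stop after $bt$ bases, or when the unused columns have rank below $\rho$. Let $T$ be the union of the chosen bases, so $|T|\le bt^2$. If the unused columns have rank below $\rho$, apply (R) and the induction hypothesis.

In the remaining case there are $bt$ bases, and the unused columns contain a further basis $J$. By Cramer's rule and maximality, every column of $J$ is a combination of the columns of any one $J_i$ with coefficients in $[-1,1]$. Averaging over $i$ gives a linear map $a\mapsto w(a)$ from $\mathbb R^J$ to vectors supported on $T$, with
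$$\Pi w(a)=\Pi_Ja,\qquad \|w(a)\|_\infty\le\frac{\rho}{bt}\|a\|_\infty .$$

Write $\Pi y$ as an integer vector plus $\Pi_Ja_0$. Round each entry of $a_0$ randomly up or down, preserving its mean, and let $a$ be the rounding increment. Then $y+w(a)$ has mean $y$ and an integral image under $\Pi$. It lies in $Y_{h+|T|}$ by (S). ∎

*Proof of Theorem 2.* Put $n_0=\lceil\delta N\rceil$. Choose $\delta$ so small that, for large $N$,
$$6r(b+2)n_0+2r\le\delta_0N,\qquad 6rD^{r+1}n_0<\varepsilon N.$$
No level used below exceeds $(b+2)n_0$.

We walk down a given $\delta$-tree, starting with the empty base and $h=(b+1)n_0$. We maintain two invariants:

* $Y_h$ lies in the current polytope.
* Every independent set of $H$ that agrees with the base gives a cover satisfying the branching decisions so far.

*Sparse cuts.* Apply (R) to the part of the support that lies in $K$. On that support, each corner is a mixture of independent sets agreeing with the base, so it satisfies the cut. The same argument covers the constraints of the basic LP.

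*Rounds.* After a round of order $t$, replace $h$ by $h-bt^3$. Lemma 5 preserves the first invariant, since the coordinates outside $K$ are fixed integers. The budget of a $\delta$-tree keeps $h\ge n_0$.

*Branching on $v$.* Suppose that $v\notin K$, or $v\in U_0$, or $v$ has a neighbor with $z_0=1$. Then $x_v$ has one common value on $Y_h$ and on the covers in the second invariant, and we follow that child.

Otherwise call the branching *free*. Request $v$ and close the set. Extend $z_0$ by either value at $v$ and by zero on the other new vertices. Both choices are states. For each of them, the new $Y_h$ lies in the old one and satisfies the corresponding decision. We may therefore enter either child.

After at most $n_0$ free branchings, the base has level at most $n_0$, so $y(U_0,z_0)\in Y_h$. By (1), the objective value of this point is at most
$$|V_1|+m+\varepsilon N+D^{r+1}|U_0|<L+3\varepsilon N=B.$$
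If the tree proves the bound $B$, the walk cannot yet have ended at a leaf. The $2^{n_0}$ sequences of free choices thus enter disjoint subtrees. Together with Lemma 1, this proves the theorem. ∎

**Lower bound for arbitrary formulations.** We use Lemma 2 again, but choose all other parameters afresh. Pick a representative in each of the $m$ matched pairs. For $z\in\{\pm1\}^m$, let $x(z)$ cover $V_1$ and one vertex of each pair $i$, namely the representative if $z_i=1$. Then
$$E_G(x(z))-B=f(z)-B',\qquad 2\varepsilon N\le B'\le N, \tag{2}$$
where $f(z)\le Dm$ counts the uncovered edges of $H$.

We first construct local distributions on which $f$ is small, following the Gaussian method of [11]. Let $\kappa>0$ be a small constant and $\lambda=1-\kappa$. Put
$$k=\lfloor N^{\delta_1}\rfloor,\quad r=\Big\lceil\frac{4\ln k}{\ln(1/\lambda)}\Big\rceil,\quad R=D^{r+1},\quad q=k\ln m.$$
For small $\delta_1>0$ and large $N$,
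$$3\le r\le g,\qquad q,R\le m^{1/100},\qquad (k^2(r+1))^{1/g}\le\lambda^{-1/2}.$$
Call two pairs *near* if their representatives are at distance $d\le r$ in $H$. Set $M_{ij}=(-\lambda)^d$ for near pairs, including $i=j$, and $M_{ij}=0$ otherwise.

**Lemma 6.** *Every principal submatrix of $M+\kappa I$ of order at most $k$ is positive semidefinite.*

*Proof.* Let $F$ be the union of the given representatives and the shortest paths of length at most $r$ between them. It has at most $k^2(r+1)$ vertices. By the girth bound, a path with given ends is determined by every $g$-th vertex. So $F$ has at most $\lambda^{-j/2}$ paths of length $j$ between two given vertices.

Keep each edge of $F$ independently with probability $\lambda$. In each resulting component, color a spanning tree properly with $\pm1$, using an independent random overall sign. Two representatives are joined by a kept path longer than $r$ with probability at most $\sum_{j>r}\lambda^{j/2}=O(k^{-2})$. Outside this event, they are connected exactly when they are near and their shortest path is kept, and that path is then the tree path.

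The covariance matrix of the colors therefore differs from the submatrix of $M$ by $O(k^{-2})$ in each entry. The difference has operator norm $O(1/k)\le\kappa$. ∎

For each set of at most $k$ pairs, sample a centered Gaussian vector with covariance $M+\kappa I$. Take its signs, and flip each independently with probability $\kappa$. These distributions agree on overlaps. Write $\tilde{\mathbb E}$ for their expectation, and $z_S=\prod_{i\in S}z_i$. They have three properties.

* **(a)** $\tilde{\mathbb E}z_S=0$ if some element of $S$ is near no other element of $S$.
* **(b)** Any assignment to $h\le k$ spins has probability at most $(1-\kappa)^h$.
* **(c)** $\tilde{\mathbb E}f\le\varepsilon N$, provided $\kappa$ is small enough in terms of $D$ and $\varepsilon$.

Property (a) follows from Gaussian independence, and (b) from the flips. For (c), consider a non-matching edge between pairs $i$ and $j$. Their representatives are at distance $d\le3$, and the edge can be uncovered only if $z_iz_j=-(-1)^d$. This has probability at most $2\kappa+\pi^{-1}\arccos(\lambda^3/(1+\kappa))$, which tends to zero with $\kappa$.

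Put $\Lambda(z)=\sum_{|S|\le k}\tilde{\mathbb E}[z_S]\,z_S$. For uniform $z$, we have $\mathbb E[\Lambda f']=\tilde{\mathbb E}f'$ for every function $f'$ of at most $k$ spins.

Consider the relabelings $\phi=(\pi,s)$ that send pair $i$ to pair $\pi(i)$ and exchange its ends if $s_i=-1$. They satisfy
$$E_{\phi G}(x(\sigma))=E_G(x(z)),\qquad z_i=s_i\sigma_{\pi(i)}.$$
Testing a factorization against a signed density such as $\Lambda$ follows [12], and the decomposition in the next proof follows [19].

**Lemma 7.** *Let $\phi$ and $\sigma$ be uniform and independent. For all functions $a,b$ with values in $[0,1]$,*
$$\mathbb E[\Lambda(z)\,a(\phi)\,b(\sigma)]\ge-m^{-k/200}.$$

*Proof.* By integrating over level sets, we may assume that $a$ and $b$ are indicators.

*Counting.* Given $|U|\le k$, call a set $S$ disjoint from $U$ *linked* if each of its elements is near another element of $S\cup U$. A linked set of size $j\le k$ can be listed by choosing at most $j/2$ elements freely, and each later element near $U$ or near an earlier element. So there are at most $(4kR\sqrt m)^j$ such sets. Taking $U=\emptyset$, property (a) gives $\|\Lambda\|_2\le m^{0.27k}$.

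*Decomposition.* Regard $\phi$ as the list of values $(\pi(i),s_i)$. While the remaining support of $a$ has density at least $m^{-0.28k}$, choose a largest set $U$ on which some list of values has conditional probability at least $m^{-2|U|/3}$. Remove the corresponding piece $A$.

By maximality, any list of values on $j$ coordinates outside $U$ has probability at most $m^{-2j/3}$ within $A$. The density of $A$ lies between $m^{-0.28k-2|U|/3}$ and $(e/2m)^{|U|}$. Hence $|U|\le0.85k$, and $A$ has density at least $e^{-q}$.

Since $z$ is uniform given $\phi$, the final remainder contributes at least $-m^{-0.28k}\|\Lambda\|_2\ge-m^{-k/100}$.

*One piece.* Fix $A$ and $U$. For $\zeta\in\{\pm1\}^U$, let $b_\zeta$ be the restriction of $b$ to $z_U=\zeta$. This restriction is the same for all $\phi\in A$. Denote its mean by $\bar b_\zeta$. Fourier expansion gives
$$\mathbb E_\sigma[\Lambda b]=\sum_\zeta\sum_{j=0}^k\Phi_{\zeta j},\qquad \Phi_{\zeta j}=\sum_{|S|=j,\ S\cap U=\emptyset}w_\zeta(S)\,s_S\,\hat b_\zeta(\pi S),$$
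$$w_\zeta(S)=2^{-|U|}\sum_{T\subseteq U,\ |T|\le k-|S|}\zeta_T\,\tilde{\mathbb E}z_{S\cup T}.$$

By (a), only linked sets contribute. Let $p_\zeta$ be the probability of $z_U=\zeta$ under the local distribution. If $j\le k-|U|$, then $w_\zeta(S)=\tilde{\mathbb E}[1_{z_U=\zeta}\,z_S]$. Thus $|w_\zeta(S)|\le\omega_j$, where $\omega_j=p_\zeta$ for $j\le k-|U|$ and $\omega_j=1$ otherwise. Also $\Phi_{\zeta0}=p_\zeta\bar b_\zeta$.

We use hypercontractivity [20] in two forms. A polynomial of degree $j$ on the cube satisfies $\|\Phi\|_q\le q^{j/2}\|\Phi\|_2$. The degree-$j$ part of $b_\zeta$ has 2-norm at most $q^{j/2}\bar b_\zeta^{\,1-1/q}$.

For fixed $\pi$, let $\rho_\pi$ be the fraction of sign vectors $s$ with $(\pi,s)\in A$. Then $\mathbb E_A\rho_\pi^{-1}\le e^q$. Taking norms over all $s$ with $\pi$ fixed, the inequalities of Hölder, Cauchy–Schwarz and Jensen give
$$\mathbb E_A|\Phi_{\zeta j}|\le q^{j/2}\,\mathbb E_A\big[\rho_\pi^{-1/q}\|\Phi_{\zeta j}\|_2\big]\le e\,q^{j/2}\big(\mathbb E_A\|\Phi_{\zeta j}\|_2^2\big)^{1/2}.$$
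Within $A$, the set $\pi S$ takes any given value with probability at most $(2k)^jm^{-2j/3}$. Combining this with the count of linked sets and the second form of hypercontractivity, we obtain
$$\mathbb E_A|\Phi_{\zeta j}|\le e\,\omega_j\,\theta^j\,\bar b_\zeta^{\,1-1/q},\qquad \theta=qk\sqrt{8R}\;m^{-1/12}\le m^{-1/20}.$$

Now $\bar b^{\,1-1/q}\le e(\bar b+e^{-q})$. The terms with $1\le j\le k-|U|$ therefore total at most $p_\zeta(\bar b_\zeta+e^{-q})$ in absolute value, and $\Phi_{\zeta0}$ absorbs the first summand. The other terms have $j>0.15k$. Summing over $\zeta$,
$$\mathbb E_A\mathbb E_\sigma[\Lambda b]\ge-e^{-q}-2e\,2^k\theta^{0.15k}.$$
Averaging over the pieces and adding the remainder proves the lemma. ∎

*Proof of Theorem 3.* Take $\delta=\delta_1/2$ and $h=\lfloor k/1000\rfloor$. Fix $G$ as in Lemma 2. Let $\mathcal G$ be the set of $\phi$ for which some tree with at most $\exp(N^\delta)$ leaves proves the bound $B$ for $\phi G$. Let $\mu$ be the density of $\mathcal G$.

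For $\phi\in\mathcal G$, restrict such a tree to the points $x(\sigma)$, remove redundant queries, and cut it at depth $h$. This partitions the $\sigma$-cube into at most $\exp(N^\delta)$ subcubes. Each is either a leaf of codimension at most $h$, or an *unfinished* subcube of codimension $h$.

Let $b_i(\sigma)\ge0$ be the slack of the $i$-th inequality of $Q$ at $\xi(x(\sigma))$, and let $b_0=1$. By LP duality, the function (2) is a nonnegative combination of the $b_i$ on each leaf. Hence
$$f(z)-B'=\sum_{C,i}a_{C,i}(\phi)\,1_C(\sigma)b_i(\sigma)+\sum_{C\text{ unfinished}}1_C(\sigma)\,(f(z)-B'). \tag{3}$$
The first sum runs over all subcubes of codimension at most $h$, of which there are at most $(2m+1)^h$. Its coefficients vanish unless $C$ is a leaf for $\phi$. Discard zero functions and rescale each $1_Cb_i$ to have maximum one. Then $0\le a_{C,i}\le Dm$.

Multiply (3) by $1_{\mathcal G}(\phi)\Lambda(z)$ and average over $\phi$ and $\sigma$.

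* By (c), the left side is at most $-\mu\varepsilon N$.
* By Lemma 7, the first sum is at least $-Dm\,(e^{N^\delta}+1)(2m+1)^h\,m^{-k/200}=-o(1)$.
* The function $f$ is a sum of nonnegative functions of two spins, so $\tilde{\mathbb E}[1_Cf]\ge0$. By (b), the second sum is at least $-Ne^{N^\delta}(1-\kappa)^h=-o(1)$.

Thus $\mu=o(1)$, uniformly over all $G$ satisfying Lemma 2. Given its isomorphism class, the random graph is uniformly labeled. A uniform labeling remains uniform after composition with a uniform $\phi$. So a small tree exists with probability $o(1)$. ∎

**Conclusion/Outlook.** The easy–hard transition observed in [5] lies exactly at $c=e$. Below this point, odd-cycle cuts certify the optimum. Above it, the LP gap is extensive, and closing any fixed fraction of it requires exponentially many branches, even with subgraph cuts of linear size and linearly many rounds of general cuts. The same threshold governs all graph-independent linear formulations of size up to $\exp(N^\delta)$.

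These results concern LP-based methods and do not show hardness for every algorithm. They leave open dense cuts of unlimited derivation depth, branching on general linear forms, and semidefinite relaxations. It would also be of interest to determine the complexity at $c=e$, and the manner in which the exponential growth rate vanishes as $c\downarrow e$.
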